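\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\gap}{gap}

\title{Expansive group actions and the small boundary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
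In topological dynamics, the \emph{small boundary property} says that the phase space can be cut into arbitrarily small pieces along sets which no invariant measure charges. Expansive homeomorphisms have this property, and the known reason is Ma\~n\'e's theorem that their phase spaces are finite-dimensional. For larger groups, beginning with $\Z^2$, expansive actions may be infinite-dimensional, and there the available methods need markers or Rokhlin towers. Our aim is to prove the following theorem:
\begin{quote}
\emph{Every expansive action of a countable group on a compact metric space has the small boundary property.}
\end{quote}
The group need not be amenable, the action need not be free or minimal, and continuum-wise expansiveness suffices. The theorem follows from a criterion, valid for all actions, which reduces the small boundary property to the continua that stay small along the whole orbit. We also obtain:
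\begin{itemize}
\item for every expansive action, an almost one-to-one symbolic extension which is an isomorphism for all invariant measures;
\item the small boundary property for all minimal distal actions;
\item the marker property and the uniform Rokhlin property for all free expansive actions of infinite amenable groups.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Expansive systems are natural candidates for symbolic coding. If the phase space is divided into finitely many sufficiently small pieces, then a point is determined by the list of pieces which its orbit visits, and so the system is a factor of a subshift (see \cite{KR}). Such a coding can be wasteful. A point whose orbit meets the boundaries of the pieces may have many names, and if some invariant measure charges these boundaries, then the subshift may carry additional invariant measures and additional entropy. To exclude this one needs boundaries which are null for all invariant measures at once. A system in which the open sets with such boundaries form a base is said to have the \emph{small boundary property}. The notion goes back to Shub and Weiss \cite{SW} and to Lindenstrauss and Weiss \cite{LW}. Through the work of Kerr and Szab\'o \cite{KS} it has also become a basic hypothesis in the structure theory of crossed product $C^*$-algebras.

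For a single expansive homeomorphism the matter is settled in two steps. Ma\~n\'e \cite{M} proved that the phase space is finite-dimensional. Kulesza \cite{Ku} and Lindenstrauss \cite{L1} then showed, by general position, that finite-dimensional systems whose periodic points form a zero-dimensional set have small boundaries. The second step was extended by Szab\'o \cite{Sz} to free actions of countably infinite groups on finite-dimensional spaces. The first step does not extend. There are expansive $\Z^2$-actions on the infinite-dimensional torus (see Example \ref{ex}), and Meyerovitch and Tsukamoto \cite{MT} constructed a minimal expansive $\Z^2$-action on an infinite-dimensional space.

In infinite dimension the usual approach is through mean dimension. An expansive action of an amenable group has finite entropy, hence mean dimension zero, which is a necessary condition for the small boundary property \cite{LW}. Lindenstrauss \cite{L2} proved that it is also sufficient for extensions of infinite minimal $\Z$-actions, and Gutman, Lindenstrauss and Tsukamoto \cite{GLT} proved this for $\Z^k$-actions with the marker property. For free actions of general amenable groups it is sufficient in the presence of Niu's uniform Rokhlin property (see \cite{Niu,Nar}). These hypotheses are serious restrictions. They exclude periodic points, and even a free action may lack markers \cite{TTY}. Whether markers, or minimality, yield the uniform Rokhlin property for free actions of all amenable groups is an open problem, posed in an equivalent form by Naryshkin \cite{Nar}. For non-amenable groups the approach is not available at all.

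We are thus left with the question whether \emph{every expansive action of a countable group has the small boundary property}. We have not seen it stated separately in print, but it contains the expansive case of the problems just described, and as far as we know it was unanswered even for $\Z^2$.

\subsection{Subject of the paper}
We answer this question positively for all countable groups (Theorem \ref{main}). The proof uses no towers, markers, entropy or bounds on the dimension. Like the arguments of Ma\~n\'e \cite{M} and Kato \cite{Ka}, it uses expansiveness only through its effect on continua.

Here is the idea. There are finitely many continuous functions $u_1,\dots,u_n:X\to[0,1]$ such that every nondegenerate continuum has a translate on which one of them takes all values. So, if for each group element $g$ we pick an open interval $J_g\subset(0,1)$ and delete the points $x$ with $u_l(gx)\in J_g$ for some $l$, what remains is compact and zero-dimensional. We take the intervals $J_g$ pairwise disjoint and inside a common interval $I$. By invariance, the entire deleted set then has measure at most $\sum_l\mu(u_l^{-1}(I))$, although it is a union over the whole group. For a given $I$ this may still be large for some $\mu$. But among $M$ disjoint intervals $I$, each $\mu$ has one for which the sum is at most $n/M$. The union of the $M$ corresponding compact sets is still zero-dimensional, and it has measure at least $1-n/M$ for \emph{every} invariant measure. Placing different cuts at different levels is a classical device of Kolmogorov and Ostrand (see \cite{O}). The point here is that expansiveness lets the same $n$ functions serve at all scales.

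We carry out this argument in a form that applies to an arbitrary action. It shows that any obstruction to the small boundary property lies in the continua all of whose translates are small (Theorem \ref{criterion}).

The first application is to coding. Every expansive action has a symbolic extension which is one-to-one over a dense $G_\delta$ set of full measure for all invariant measures (Theorem \ref{symbolic}). For $\Z$-actions, codings of this kind belong to the theory of uniform generators of Burguet and Downarowicz \cite{BuD}. For expansive principal algebraic $\Z^d$-actions, symbolic covers of equal entropy were built from homoclinic points by Einsiedler and Schmidt \cite{ES}. The second application is to factor maps. The small boundary property lifts through extensions which are expansive along the fibres, and through isometric extensions of minimal systems, so it holds for all minimal distal actions (Theorem \ref{distal}). The third application is to free actions of amenable groups. When they are expansive, or minimal and distal, they have the uniform Rokhlin property (Corollary \ref{amenable}). This settles Naryshkin's problem for these two classes of actions, with the marker property as a conclusion rather than a hypothesis. We do not settle it for general actions.

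\subsection{Organization of the paper}
Section \ref{s2} fixes the notation and restates the small boundary property in terms of continua. Section \ref{s3} contains the criterion and the main theorem. The remaining sections treat the three applications in the order given above, and the last of them ends with two questions.

\section{Preliminaries on actions of countable groups}\label{s2}

\subsection{Invariant measures, capacity, small boundaries}
Throughout, $G$ is a countable group with unit $e$. A \emph{system} is a nonempty compact metric space $(X,d)$ on which $G$ acts by homeomorphisms. A \emph{factor map} $\pi:X\to Y$ is a continuous equivariant surjection between systems. We write $\M_G(X)$ for the set of invariant Borel probability measures on $X$. It is weak-star compact, and it may be empty if $G$ is not amenable.

\begin{definition}
The \emph{capacity} of a Borel set $E\subset X$ is
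$$
\capa(E)=\sup\{\mu(E):\mu\in\M_G(X)\},
$$
where the supremum of the empty set is $0$. We call $E$ \emph{null} if $\capa(E)=0$. The system has the \emph{small boundary property} if the open sets with null boundaries form a base of the topology of $X$.
\end{definition}

This is the standard definition for arbitrary groups (see \cite{Li}). If $G$ is amenable, the capacity of a closed set equals its orbit capacity, so the definition agrees with those in \cite{LW,KS}. Capacity is monotone and subadditive. A factor map $\pi$ sends invariant measures to invariant measures, so $\capa(\pi^{-1}(E))\le\capa(E)$.

\begin{lemma}\label{nbhd}
If $E$ is closed and $\capa(E)<\eps$, then $E$ has an open neighborhood $N$ with $\capa(N)<\eps$.
\end{lemma}

\begin{proof}
We may assume that $E\ne\emptyset$. Choose $\eps'$ with $\capa(E)<\eps'<\eps$ and let $E_k$ be the closed $\frac1k$-neighborhood of $E$. The sets $\{\mu\in\M_G(X):\mu(E_k)\ge\eps'\}$ are compact, they decrease with $k$, and their intersection is empty because $\mu(E_k)\to\mu(E)$. So one of them is empty, and we let $N$ be the interior of the corresponding $E_k$.
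\end{proof}

\subsection{Pairs, gaps and bridges}
A \emph{continuum} in $X$ is a nonempty compact connected subset. It is \emph{nondegenerate} if it has more than one point. The continua in $X$ form a compact space in the Hausdorff metric \cite[Chapter IV]{Nad}. In this space, those meeting a given closed set form a closed family, and so do those missing a given open set. If $f$ is a continuous map from $X$ to a metric space, then $C\mapsto\diam f(C)$ is continuous. The union of a compact family of continua is compact.

\begin{definition}
A \emph{pair} is an ordered pair $(A,B)$ of disjoint closed subsets of $X$. Its \emph{gap} is the open set $\gap(A,B)=X\setminus(A\cup B)$. A pair $(A',B')$ \emph{enlarges} $(A,B)$ if $A\subset A'$ and $B\subset B'$. A \emph{bridge} of $(A,B)$ is a continuum which meets both $A$ and $B$.
\end{definition}

Enlarging a pair can only shrink its gap. The bridges of a pair are nondegenerate and form a compact family.

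We will use the cut wire theorem \cite[Theorem 5.2]{Nad}: if $P_0,Q_0$ are closed subsets of a compact metric space $Z$ and no connected subset of $Z$ meets both, then $Z$ is the union of disjoint closed sets $P\supset P_0$ and $Q\supset Q_0$.

\begin{lemma}\label{cut}
If an open set $O$ meets every bridge of $(A,B)$, then $(A,B)$ can be enlarged to a pair whose gap is contained in $O$.
\end{lemma}

\begin{proof}
Let $Z=X\setminus O$. No connected subset of $Z$ meets both $A$ and $B$, since its closure would be a bridge missing $O$. Hence $Z$ is the union of disjoint closed sets $P\supset A\cap Z$ and $Q\supset B\cap Z$. We have $A\cap Q\subset P\cap Q=\emptyset$, and likewise $B\cap P=\emptyset$. So $(A\cup P,B\cup Q)$ is a pair, and its gap is disjoint from $Z$.
\end{proof}

\begin{lemma}\label{equiv}
For any system $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has the small boundary property;
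\item for every pair there is a closed null set meeting all its bridges;
\item for every $\eps>0$, every pair can be enlarged to a pair whose gap has capacity at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $(A,B)$ be a pair. Cover $A$ by finitely many open sets which have null boundaries and miss $B$, and let $U$ be their union. Then $\partial U$ is closed and null. A bridge is connected and meets both $U$ and its complement, so it meets $\partial U$. This gives (2).

The implication from (2) to (3) follows from Lemmas \ref{nbhd} and \ref{cut}.

Assume (3) and let $W$ be an open neighborhood of a point $x$. Put $A_0=\{x\}$ and $B_0=X\setminus W$. Given the pair $(A_{k-1},B_{k-1})$, take disjoint closed neighborhoods of its two members and enlarge the resulting pair to a pair $(A_k,B_k)$ whose gap has capacity at most $\frac1k$. The sets $U=\bigcup_kA_k$ and $U'=\bigcup_kB_k$ are open and disjoint, and $x\in U\subset W$. The boundary of $U$ misses $U\cup U'$, so it lies in $\gap(A_k,B_k)$ for every $k$. It is therefore null.
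\end{proof}

\subsection{Expansiveness and stable continua}
The last notion in the next definition is due to Kato \cite{Ka}, in the case $G=\Z$.

\begin{definition}
Let $c>0$.
\begin{enumerate}
\item The system $X$ is \emph{expansive}, with constant $c$, if for any two distinct points $x,y$ there is $g\in G$ with $d(gx,gy)>c$.
\item A continuum $C\subset X$ is \emph{$c$-stable} if $\diam(gC)\le c$ for all $g\in G$.
\item The system $X$ is \emph{continuum-wise expansive}, with constant $c$, if every $c$-stable continuum is a single point.
\end{enumerate}
\end{definition}

The $c$-stable continua form a compact family. Every expansive system is continuum-wise expansive. The following standard example shows how large an expansive system can be.

\begin{example}\label{ex}
Let $\T=\R/\Z$, let $S\subset G$ be finite, and put
$$
X=\Bigl\{x\in\T^G:\ (|S|+1)\,x_g=\sum_{s\in S}x_{sg}\ \text{ for all }g\in G\Bigr\},
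$$
with the shift action $(hx)_g=x_{gh}$. This is an action by automorphisms of a compact group. Suppose that all coordinates of some $x\in X$ have real representatives of absolute value at most $1/(2|S|+2)$. The two sides of each defining equation then differ by an integer of absolute value less than $1$, so the equations hold in $\R$. Taking suprema gives $x=0$. Hence the action is expansive.

For $G=\Z^2$ and $S=\{(\pm1,0),(0,\pm1)\}$, two adjacent rows of $x$ can be chosen freely and determine all the others. So $X$ is an infinite-dimensional torus. As the action also has a fixed point, none of the small boundary theorems quoted in the introduction applies to it.
\end{example}

\section{Stable continua and the proof of the main theorem}\label{s3}

\subsection{Cutting at disjoint levels}
We begin with finitely many functions which detect all large continua.

\begin{lemma}\label{coords}
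For every $c>0$ there are continuous functions $u_1,\dots,u_n:X\to[0,1]$ such that every continuum $C$ with $\diam C>c$ satisfies $u_l(C)=[0,1]$ for some $l$.
\end{lemma}

\begin{proof}
Cover $X$ by open balls of radius $c/3$, with centers $p_1,\dots,p_n$. Let $u_l:X\to[0,1]$ be continuous, equal to $0$ where $d(\cdot,p_l)\le c/3$ and to $1$ where $d(\cdot,p_l)\ge 2c/3$. Take $x,y\in C$ with $d(x,y)>c$, and $l$ with $d(x,p_l)<c/3$. Then $u_l(x)=0$ and $u_l(y)=1$, and $u_l(C)$ is connected.
\end{proof}

The next lemma is the only place where we use the fact that the measures are invariant. In this section it is needed only with $V=X$. The general case is used in Section \ref{s5}.

\begin{lemma}\label{walls}
Let $c$ and $u_1,\dots,u_n$ be as in Lemma \ref{coords}. For every nonempty open interval $I\subset(0,1)$ and every open set $V\subset X$ there is an open set $O\subset X$ with the following properties:
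\begin{enumerate}
\item $O$ meets every continuum $C$ for which there is $g\in G$ with $gC\subset V$ and $\diam(gC)>c$;
\item for every $\mu\in\M_G(X)$,
$$
\mu(O)\le\sum_{l=1}^n\mu\bigl(V\cap u_l^{-1}(I)\bigr).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is countable, we can choose pairwise disjoint nonempty open intervals $J_g\subset I$, one for each $g\in G$. Put
$$
O=\bigcup_{l=1}^n\ \bigcup_{g\in G}\ g^{-1}\bigl(V\cap u_l^{-1}(J_g)\bigr).
$$
This set is open. If $C$ and $g$ are as in (1), then $u_l(gC)=[0,1]$ for some $l$. So there is $x\in C$ with $u_l(gx)\in J_g$, and $gx\in V$. Thus $x\in O$.

For (2), we use first the invariance of $\mu$ and then the disjointness of the intervals:
$$
\mu(O)\le\sum_{l=1}^n\sum_{g\in G}\mu\bigl(V\cap u_l^{-1}(J_g)\bigr)
\le\sum_{l=1}^n\mu\bigl(V\cap u_l^{-1}(I)\bigr).
$$
\end{proof}

\begin{prop}\label{many}
For every $c>0$ there is a number $n$ with the following property. For every $M\ge1$ there are open sets $O_1,\dots,O_M$, each of which meets every continuum that is not $c$-stable, such that
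\begin{equation}\label{budget}
\sum_{i=1}^M\mu(O_i)\le n\qquad\text{for all }\mu\in\M_G(X).
\end{equation}
\end{prop}

\begin{proof}
Take $u_1,\dots,u_n$ from Lemma \ref{coords}. Let $O_i$ be the set given by Lemma \ref{walls} for $V=X$ and $I_i=(\frac{i-1}M,\frac iM)$. A continuum that is not $c$-stable has a translate of diameter larger than $c$, so it meets each $O_i$. The intervals $I_i$ are disjoint, whence
$$
\sum_{i=1}^M\mu(O_i)\le\sum_{l=1}^n\sum_{i=1}^M\mu\bigl(u_l^{-1}(I_i)\bigr)\le n.
$$
\end{proof}

\subsection{A criterion for the small boundary property}
What matters in Proposition \ref{many} is that $n$ does not depend on $M$. Each invariant measure gives small mass to at least one of the sets $O_i$, but which one depends on the measure. We will therefore place a single gap inside all of them, up to the small sets needed to cut the stable continua.

\begin{theorem}\label{criterion}
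Let a countable group $G$ act on a compact metric space $X$, and let $c>0$. The action has the small boundary property if and only if, for every pair $(A,B)$ and every $\eps>0$, there is a closed set of capacity less than $\eps$ which meets all $c$-stable bridges of $(A,B)$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{equiv}(2). Assuming it, we verify Lemma \ref{equiv}(3).

Fix a pair $(A_0,B_0)$ and $\eps>0$. Let $n$ be the number assigned to $c$ by Proposition \ref{many}. Choose an integer $M>2n/\eps$ and let $O_1,\dots,O_M$ be the corresponding open sets. For $i=1,\dots,M$ we construct an open set $N_i$ and a pair $(A_i,B_i)$ enlarging $(A_{i-1},B_{i-1})$, such that
\begin{equation}\label{step}
\capa(N_i)<\eps/2\qquad\text{and}\qquad\gap(A_i,B_i)\subset O_i\cup N_i.
\end{equation}
Suppose that $(A_{i-1},B_{i-1})$ is given. By the assumption and Lemma \ref{nbhd}, there is an open set $N_i$ of capacity less than $\eps/2$ which meets all $c$-stable bridges of this pair. Its other bridges meet $O_i$. So Lemma \ref{cut}, applied to the open set $O_i\cup N_i$, provides $(A_i,B_i)$.

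Let $\Gamma=\gap(A_M,B_M)$. The gaps decrease with $i$, so \eqref{step} gives $\Gamma\subset O_i\cup N_i$ for every $i$. If $\mu\in\M_G(X)$, then by \eqref{budget} there is an index $i$ with $\mu(O_i)\le n/M<\eps/2$. For this index,
$$
\mu(\Gamma)\le\mu(O_i)+\mu(N_i)<\eps.
$$
Hence $\capa(\Gamma)\le\eps$, as required.
\end{proof}

\subsection{The small boundary property of expansive actions}
For $c>0$, let $S_c$ be the union of all nondegenerate $c$-stable continua. For each $k\ge1$ the $c$-stable continua of diameter at least $\frac1k$ have compact union, so $S_c$ is a Borel set.

\begin{theorem}\label{main}
Every expansive action, and more generally every continuum-wise expansive action, of a countable group on a compact metric space has the small boundary property. It is even enough that $S_c$ be null for some $c>0$.
\end{theorem}

\begin{proof}
In a continuum-wise expansive system $S_c$ is empty for some $c$, so only the last assertion needs a proof. Given a pair, let $E$ be the union of its $c$-stable bridges. These form a compact family of nondegenerate continua, so $E$ is a closed subset of $S_c$. Thus $E$ is null, and it meets every $c$-stable bridge. Theorem \ref{criterion} applies.
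\end{proof}

\begin{remark}
In the continuum-wise expansive case the argument can be read as follows. Each compact set $X\setminus O_i$ contains no nondegenerate continuum, so it is zero-dimensional or empty. By the sum theorem of dimension theory, the same holds for the union of these $M$ sets. By \eqref{budget}, this union has measure at least $1-n/M$ for all invariant measures.
\end{remark}

\begin{remark}
Expansiveness cannot be weakened to a condition on entropy alone, such as $h$-expansiveness. The trivial action of $\Z$ on $[0,1]$ has zero entropy, and its only null set is the empty set.
\end{remark}

\section{Symbolic extensions of expansive actions}\label{s4}

For a finite set $\Lambda$, the group $G$ acts on $\Lambda^G$ by $(h\omega)_g=\omega_{gh}$. A \emph{subshift} is a nonempty closed invariant subset of $\Lambda^G$. Once small boundaries are available, the classical coding by names has all the desired properties. We include the verification.

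\begin{theorem}\label{symbolic}
Let a countable group $G$ act expansively on a compact metric space $X$. There are a subshift $\Sigma$, a factor map $\pi:\Sigma\to X$ and an invariant dense $G_\delta$ set $X_0\subset X$ with null complement, such that:
\begin{enumerate}
\item $\pi^{-1}(X_0)$ is dense in $\Sigma$ and is mapped homeomorphically onto $X_0$;
\item $\pi$ induces an affine homeomorphism from $\M_G(\Sigma)$ onto $\M_G(X)$, and is an isomorphism between the measure-preserving actions on $(\Sigma,\nu)$ and $(X,\pi_*\nu)$ for every $\nu\in\M_G(\Sigma)$;
\item if $X$ is minimal, then so is $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be an expansiveness constant. By Theorem \ref{main}, $X$ is covered by open sets $U_1,\dots,U_k$ of diameter at most $c$ with null boundaries. Let $\Lambda=\{1,\dots,k\}$ and
$$
P_a=U_a\setminus\bigcup_{b<a}\overline{U_b}\quad(a\in\Lambda),
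\qquad Z=X\setminus\bigcup_{a\in\Lambda}P_a.
$$
The sets $P_a$ are open and disjoint. If $x\in Z$ and $a$ is the least index with $x\in\overline{U_a}$, then $x\in\partial U_a$. So the closed set $Z$ is null and nowhere dense. Consequently $X_0=X\setminus\bigcup_{g\in G}gZ$ is an invariant dense $G_\delta$ set with null complement.

Define $\theta:X_0\to\Lambda^G$ by letting $\theta(x)_g=a$ when $gx\in P_a$. This map is continuous and equivariant, so the closure $\Sigma$ of $\theta(X_0)$ is a subshift. For $\omega\in\Sigma$ consider the set
$$
\bigcap_{g\in G}g^{-1}\bigl(\overline{P_{\omega_g}}\bigr).
$$
It is nonempty by compactness, because on each finite subset of $G$ the element $\omega$ agrees with some $\theta(x)$. By expansiveness it consists of one point, which we call $\pi(\omega)$. The map $\pi$ is equivariant and has a closed graph, so it is continuous. Since $\pi(\theta(x))=x$ for $x\in X_0$, the image of $\pi$ is dense and therefore equals $X$.

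Suppose that $\pi(\omega)=x\in X_0$. For each $g$, the point $gx$ lies in $\overline{P_{\omega_g}}$ and in the open set $P_{\theta(x)_g}$. Disjointness forces $\omega_g=\theta(x)_g$. Thus $\pi^{-1}(X_0)=\theta(X_0)$, and on this set $\pi$ is inverse to $\theta$. This proves (1).

If $\nu\in\M_G(\Sigma)$, then $\pi_*\nu(X_0)=1$. So $\nu$ is carried by $\theta(X_0)$, the map $\pi$ is an isomorphism for $\nu$, and $\nu=\theta_*\pi_*\nu$. Conversely, each $\mu\in\M_G(X)$ is the image of the invariant measure $\theta_*\mu$. Hence $\pi_*$ is a continuous affine bijection between compact Hausdorff spaces, which proves (2).

If $X$ is minimal, then every nonempty closed invariant subset of $\Sigma$ maps onto $X$. By (1) it contains the dense set $\theta(X_0)$, so it equals $\Sigma$.
\end{proof}

\begin{cor}
Every expansive action of a countable sofic group has a symbolic extension with the same topological entropy, simultaneously for all sofic approximations.
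\end{cor}

\begin{proof}
For each sofic approximation, measure entropy is an isomorphism invariant, and topological entropy is its supremum over the invariant measures \cite{KL}. Apply Theorem \ref{symbolic}(2).
\end{proof}

Theorem \ref{symbolic} applies in particular to every expansive action of a countable group by automorphisms of a compact metrizable group. We do not claim that $\Sigma$ is of finite type.

\section{Factor maps and distal actions}\label{s5}

\subsection{Extensions which are expansive along the fibres}
Continua which are visible in a factor can be cut in that factor.

\begin{lemma}\label{base}
Let $\pi:X\to Y$ be a factor map, where $Y$ has the small boundary property. Let $\K$ be a compact family of continua in $X$, none of which lies in a fibre of $\pi$. Then some closed null subset of $X$ meets every member of $\K$.
\end{lemma}

\begin{proof}
The function $C\mapsto\diam\pi(C)$ is continuous and positive on $\K$, so it is bounded below by some $\delta>0$. Cover $Y$ by finitely many open sets of diameter less than $\delta$ with null boundaries, and let $D$ be the union of these boundaries. For $C\in\K$, the continuum $\pi(C)$ meets a member of the cover and is not contained in it, so it meets $D$. The set $\pi^{-1}(D)$ has the required properties.
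\end{proof}

\begin{theorem}\label{relative}
Let $\pi:X\to Y$ be a factor map, where $Y$ has the small boundary property. Suppose that, for some $c>0$, no fibre of $\pi$ contains a nondegenerate $c$-stable continuum. Then $X$ has the small boundary property.
\end{theorem}

\begin{proof}
Apply Lemma \ref{base} to the family of $c$-stable bridges of a given pair, and use Theorem \ref{criterion}.
\end{proof}

The hypothesis holds if the fibres are zero-dimensional. It also holds if there is $c>0$ such that any two distinct points of one fibre are moved more than $c$ apart by some element of $G$.

\subsection{Isometric extensions}
We call a factor map $\pi:X\to Y$ \emph{isometric} if there is a continuous function $\rho$ on $\{(x,x'):\pi(x)=\pi(x')\}$ which is a metric on each fibre and satisfies $\rho(gx,gx')=\rho(x,x')$ for all $g\in G$. In such an extension a large continuum in a fibre stays large at \emph{all} times. It can therefore be cut over an arbitrarily small part of the base.

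\begin{prop}\label{isometric}
Let $\pi:X\to Y$ be an isometric factor map between minimal systems. If $Y$ has the small boundary property, then so does $X$.
\end{prop}

\begin{proof}
Suppose first that $Y$ is finite. Extend $\rho$ to $X\times X$ by giving it one sufficiently large constant value on points of different fibres. This is a continuous invariant metric on $X$, and by compactness it induces the topology of $X$. The closure of the image of $G$ in the isometry group is compact and, by minimality, transitive. So $X$ has exactly one invariant measure. All but countably many spheres around any point are then null, and we are done.

Now let $Y$ be infinite. We verify Lemma \ref{equiv}(3). Fix a pair $(A,B)$ in $X$ and $\eps>0$. By compactness, there is $r>0$ such that $\rho(x,x')\ge r$ whenever $x\in A$ and $x'\in B$ lie in one fibre. There is also $c>0$ such that $\rho(x,x')<r$ whenever $x,x'$ lie in one fibre and $d(x,x')\le c$. Since $\rho$ is invariant, every bridge $C$ contained in a fibre satisfies
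\begin{equation}\label{always}
\diam(gC)>c\qquad\text{for all }g\in G.
\end{equation}
Take $u_1,\dots,u_n$ from Lemma \ref{coords} for this $c$.

All orbits in $Y$ are infinite, so points of $Y$ are null. By Lemma \ref{nbhd}, there is a nonempty open set $W\subset Y$ with $\capa(W)<\eps/(2n)$. Let $O$ be given by Lemma \ref{walls} for $I=(0,1)$ and $V=\pi^{-1}(W)$. Then
$$
\capa(O)\le n\capa(W)<\eps/2.
$$
By minimality of $Y$, each fibre has a translate inside $V$. So, by \eqref{always}, $O$ meets every bridge contained in a fibre.

The bridges which miss $O$ form a compact family, and none of them lies in a fibre. By Lemmas \ref{base} and \ref{nbhd}, they all meet some open set $N$ with $\capa(N)<\eps/2$. Lemma \ref{cut} now enlarges $(A,B)$ to a pair whose gap lies in $O\cup N$, a set of capacity less than $\eps$.
\end{proof}

\subsection{Minimal distal actions}
A system $X$ is \emph{distal} if $\inf_{g\in G}d(gx,gy)>0$ whenever $x\ne y$. By Furstenberg's structure theorem \cite{F}, a minimal distal system $X$ is the top of a transfinite tower of factors $(X_\xi)_{\xi\le\eta}$ in which $X_0$ is a point, each map $X_{\xi+1}\to X_\xi$ is isometric, and at limit ordinals $X_\xi$ is the inverse limit of the preceding factors.

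\begin{theorem}\label{distal}
Every minimal distal action of a countable group on a compact metric space has the small boundary property.
\end{theorem}

\begin{proof}
We use transfinite induction along the tower, all of whose members are minimal and metrizable. A point has the small boundary property, and Proposition \ref{isometric} gives the successor step. At a limit ordinal, the preimages of the open sets with null boundaries from the preceding factors form a base. The boundary of such a preimage lies in the preimage of the boundary, so it is null.
\end{proof}

For $G=\Z$ this is a consequence of \cite{L2}, since distal systems have zero entropy.

\section{Free actions of amenable groups}\label{s6}

\subsection{Rokhlin towers, markers and crossed products}
In this subsection $G$ is infinite and amenable, and the action is \emph{free}, that is, $gx\ne x$ for all $x\in X$ and $g\ne e$. For a finite set $K\subset G$, a nonempty finite set $F\subset G$ is \emph{$(K,\eps)$-invariant} if $|KF\triangle F|<\eps|F|$. An \emph{open castle} consists of finitely many finite sets $F_i\subset G$, called the \emph{shapes}, and open sets $U_i\subset X$, such that the \emph{levels} $gU_i$ ($g\in F_i$) are pairwise disjoint. Its \emph{remainder} is the complement of the union of the levels.

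\begin{definition}
\begin{enumerate}
\item The action has the \emph{uniform Rokhlin property} if, for every nonempty finite $K\subset G$ and $\eps>0$, there is an open castle with $(K,\eps)$-invariant shapes whose remainder has capacity less than $\eps$.
\item It is \emph{almost finite in measure} if, in addition, the levels can be taken of diameter less than $\eps$.
\item It has the \emph{marker property} if, for every finite $K\subset G$, there is an open set $U$ such that the sets $gU$ ($g\in K$) are pairwise disjoint and $\bigcup_{g\in G}gU=X$.
\end{enumerate}
\end{definition}

We quote two results of Kerr and Szab\'o, and refer to their paper for the $C^*$-algebraic terms.

\begin{theorem}[{\cite[Theorems 3.13 and 9.4, Corollary 9.5]{KS}}]\label{KS}
Suppose that a free action of a countably infinite amenable group $G$ on a compact metric space $X$ has the small boundary property.
\begin{enumerate}
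\item The action is almost finite in measure.
\item If the action is minimal, then $C(X)\rtimes G$ has uniform property $\Gamma$ and satisfies the Toms--Winter conjecture: for this algebra, strict comparison, $\mathcal Z$-stability and finite nuclear dimension are equivalent.
\end{enumerate}
\end{theorem}

\begin{cor}\label{amenable}
Let a countably infinite amenable group $G$ act freely on a compact metric space $X$. Suppose that the action is continuum-wise expansive, or that it is minimal and distal. Then it is almost finite in measure, and it has the uniform Rokhlin property and the marker property. If it is minimal, then $C(X)\rtimes G$ has uniform property $\Gamma$ and satisfies the Toms--Winter conjecture.
\end{cor}

\begin{proof}
By Theorem \ref{main} or Theorem \ref{distal}, the action has the small boundary property. Theorem \ref{KS} gives everything except the marker property, which follows from the uniform Rokhlin property as in \cite{Nar}. We recall the argument.

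We may assume that $e\in K$. Take a castle as in the definition, with $\eps=1/(2|K|)$. Fewer than $|K|\eps|F_i|$ elements $g\in F_i$ fail to satisfy $Kg\subset F_i$, so we can choose $g_i$ with $Kg_i\subset F_i$. Put $U=\bigcup_ig_iU_i$. The sets $gU$ ($g\in K$) are unions of different levels, hence pairwise disjoint. The set $X\setminus\bigcup_{g\in G}gU$ is closed, invariant and contained in the remainder. If it were nonempty, then by amenability it would carry an invariant measure, and the remainder would have capacity $1$. So it is empty.
\end{proof}

\begin{remark}
Naryshkin \cite{Nar} asks whether a free action with the marker property, or a free minimal action, must have his property FCSB in measure, and he proves that this property is equivalent to the uniform Rokhlin property. Corollary \ref{amenable} gives a positive answer for expansive actions, and for minimal distal actions, of every countably infinite amenable group. By \cite[Theorem 6.1]{KS}, these actions are almost finite exactly when they have dynamical comparison. We do not prove comparison here. Glasner and Liu \cite{GL} recently established almost finiteness for free actions with the topological small boundary property, which is a stronger hypothesis than the one we have verified.
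\end{remark}

\subsection{Two questions}
The proof of Theorem \ref{main} depends on having finitely many functions which detect all nondegenerate continua. Finite entropy does not provide such functions, and this suggests the first question. The second arises because, for a non-amenable group, a closed invariant set need not carry an invariant measure, so the last step in the proof of Corollary \ref{amenable} fails.

\begin{ques}
\begin{enumerate}
\item Does every free minimal action of a countable amenable group with finite topological entropy have the small boundary property?
\item Does every free expansive action of a countable non-amenable group have the marker property?
\end{enumerate}
\end{ques}

\end{document}
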